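# Scaling Intelligence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which organizations can grow without running into diminishing returns? Imas, Koh, and Legg (2026) show that the economic impact of AI turns on whether an AI firm's output grows faster than its size, but they take the scaling exponent as given. We derive it. Agents discover ideas and pass them on through an arbitrary menu of lossy, random, scale-free routines. A firm may combine these routines in any network and adapt as it goes. We prove a duality theorem: a no-arbitrage test on individual routines, at power-law prices for know-how, decides whether the best organization has increasing returns. Unless the best plan needs know-how beyond the reach of research, the same prices give the exact exponent, and a schedule drawn in advance attains it. In the leading one-dimensional case, the Coasean ceiling breaks exactly when the firm size distribution reaches Zipf's law. A vanishing share of humans can decide whether it breaks, and the elasticity of output with respect to humans can stay positive after it has.

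## 1 Introduction

Why does one firm not employ everyone, and would the answer change if its workers were AI agents? Imas, Koh, and Legg (2026, henceforth IKL) put this question of Coase (1937) at the center of the economics of AI. In their model a large firm of size $m$ produces roughly $m^\gamma$. Industries stay fragmented while $\gamma<1$ and concentrate once AI is *supercooperative*, $\gamma>1$. Both the power law and its exponent are assumptions. Their theory tells us what happens at the threshold, but not what agents must be able to do to reach it.

The difficulty is that $\gamma$ belongs to the *best* organization. A hierarchy that garbles instructions can add reviewers, repeat messages, merge drafts, promote whoever understood best, or be rewired after every failure. Showing that one design stops scaling says little about the others, and large designs cannot be tested one at a time.

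We solve this design problem for a broad class of technologies. Agents draw ideas with Pareto-distributed quality in several domains. Small teams transform copies of know-how through *routines*, such as briefing, checking, or combining. A routine can have any number of inputs and any distribution of outputs. The main restriction is that it be scale-free: proportionally better inputs give proportionally better outputs.

Suppose a copy of quality $z$ is priced in proportion to $z^\theta$. Call $\theta$ *arbitrage-free* if, at some such prices, no routine adds value. Our main result (Theorem 1) says that the set of these exponents decides whether the firm scales. With one domain and ideas of tail index $\alpha$, it reads:

> The best organization is supercooperative if and only if no exponent between $1$ and $\alpha$ is arbitrage-free.

One direction is accounting: an arbitrage-free price caps the output of every organization, even one run by a planner who sees everything. The other direction says that there is no further obstacle. Small gains, available to different teams at different prices, can always be assembled into a firm with increasing returns.

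The theorem has three consequences.

- It derives IKL's distinction between competence and coordination, and it replaces a question about enormous firms with measurements on small teams.
- It links the threshold to market structure (Theorem 2). Firm sizes approach Zipf's law as the threshold nears. Beyond it, concentration can rise continuously from zero.
- It values human coordination (Theorem 3). In a supercooperative firm, output is asymptotically Cobb–Douglas in AI and scarce humans, with a human elasticity that does not depend on competence.

## 2 An illustrative example

We start with one domain and three small menus. Ideas have tail index $\alpha=3/2$, so the best of $m$ ideas has quality of order $m^{2/3}$. A worker who applies know-how of quality $z$ produces $z$.

**2.1 A chain of command.** Instead of producing, a worker can spend her attention briefing $s$ colleagues, each of whom retains a fraction $\phi$ of her know-how. This is the technology of Williamson (1967). A chain of command reaches $m$ workers at a fraction $m^{-1/\theta}$ of the original quality, where $s\phi^\theta=1$. A firm that spreads its best idea this way produces about $m^{1+1/\alpha-1/\theta}$.

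Take $s=2$ and $\phi=1/4$, and call this the *plain handoff*. Then $\theta=1/2$, and the chain does worse than letting everyone use her own idea. No cleverer design helps. At the price $z$, each handoff destroys half the value it touches, so output cannot exceed the total quality of the firm's ideas, which is of order $m$.

**2.2 A seminar.** Now add a second routine. One expert of quality $z$ meets 32 juniors of quality $z/16$, and 18 participants leave with quality $z/4$. At the price $z^\theta$ this adds value when
$$18\cdot4^{-\theta}>1+32\cdot16^{-\theta},$$
that is, when $1/2<\theta<2$. The arbitrage-free exponents are now $\{1/2\}\cup[2,\infty)$.

None lies between $1$ and $\alpha$, and we will see that the best organization produces $m^{10/9+o(1)}$. Spreading one idea cannot achieve this: a firm working from a single idea of quality $z$ never produces more than $z$. The gain requires ordinary ideas to move up through the firm while its best ideas move down.

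**2.3 Humans and AI.** Drop the seminar, and let know-how be either *written* or *practical*. The plain handoff can deliver either form. AI can also turn one written copy into eight practical copies of half the quality. A human can turn one practical copy into two written copies of half the quality.

| Workforce | Best two-step cycle | Least arbitrage-free exponent | Output |
|---|---|---|---|
| Humans | 4 copies at quality $1/8$ | $2/3$ | order $m$ |
| AI | 16 copies at quality $1/8$ | $4/3$ | order $m$ |
| Both | 16 copies at quality $1/4$ | $2$ | $m^{7/6+o(1)}$ |

Neither group scales alone, but together they do. What IKL call mosaic intelligence here raises the exponent of output. Few humans are needed: any power of $m$ above $m^{1/3}$ breaks the ceiling.

**Related literature.** Loss of control in hierarchies is studied by Williamson (1967), Beckmann (1977), Calvo and Wellisz (1978), Rosen (1982), and Qian (1994). Wilson (1975) identifies the opposing force, that information can be reused at any scale. Radner (1993), Bolton and Dewatripont (1994), and Van Zandt and Radner (2001) optimize the organization of particular processing tasks.

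For AI teams, the closest results we know are those of Liu, Kong, and Pei (2026), who find a threshold and an exponent for majority-vote trees, and He (2026), who finds an exponent for summarization trees. Aparicio and Zofío (2026) ask how to identify IKL's regimes from data. Our characterization fixes neither the network nor what its teams do.

We take Pareto ideas from Kortum (1997), and rival copies of ideas from Boldrin and Levine (2008) and Luttmer (2011). Dasaratha (2023) studies a critical threshold for idea flows in networks. Given our span-of-control exponent, the market calculations follow Lucas (1978). That competitive equilibrium requires a firm-size tail index above one is known in entry models (Stachurski, 2019).

Our duality is in the spirit of von Neumann (1945), and of characterizations of asymptotic convertibility by exponential monotones (Fritz, 2020; Mu, Pomatto, Strack, and Tamuz, 2021). For routines with one input, our prices correspond to the martingales of Biggins (1977), and the transition is the freezing transition of Derrida and Spohn (1988). The slowly varying profile in our construction borrows from geometric optics (Evans and Souganidis, 1989).

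## 3 Model

**3.1 Know-how and routines.** There are $d$ domains and a finite set $I$ of *forms*, such as drafts, checked results, or working experience. A *copy* of know-how has a form $i\in I$ and a quality $z\in(0,\infty)^d$. Products and inequalities of vectors are coordinatewise. We write $z^\theta:=\prod_j z_j^{\theta_j}$ and $\mathbf 1:=(1,\dots,1)$. For a scalar $m$, we write $m^x:=(m^{x_1},\dots,m^{x_d})$.

A firm has three kinds of action.

- **Research** takes one unit of labor and yields a copy in a fixed form. Its quality $\zeta$ has independent coordinates, with $\Pr(\zeta_j>t)=t^{-\alpha_j}$ for $t\ge1$ and $\alpha_j>1$.
- **Production** takes one unit of labor, uses up a copy of quality $z$, and yields output $z^{\mathbf 1}=z_1\cdots z_d$, as in Kremer (1993).
- **A routine** $a$ takes a fixed amount of labor, at least one unit. It has a finite list of inputs $(i,b)$ and a random finite list of outputs $(j,Y)$. It can be run at any scale $\lambda\in(0,\infty)^d$. It then uses up, for each input, a copy of form $i$ and quality at least $\lambda b$, and it returns the copies $(j,\lambda Y)$.

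Draws are independent across actions, but the outputs of one run may be arbitrarily correlated. The *menu* $\mathcal A$ is any finite or countable set of routines.

The menu carries the frictions that IKL describe. Attention is finite because a copy is used up when its holder works on it. Handoffs are lossy when outputs are worse than inputs. Misalignment appears as a chance that outputs are poor or missing. A frictionless technology is a routine that returns its input together with a perfect duplicate.

> **Assumption 1 (Handoffs are possible).** There is $\kappa\in(0,1)$ such that, for all forms $i,j$, some routine turns one copy $(i,\mathbf 1)$ into two copies $(j,\kappa\mathbf 1)$ with certainty.

The constant $\kappa$ may be arbitrarily small.

**3.2 Organizations.** An *organization of size $m$* starts with no copies and uses at most $m$ units of labor. It chooses each action, possibly at random, after observing everything that has happened so far. Let $F(m)$ be the supremum of expected output over all such organizations.

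Organizations can run side by side, so $F$ is superadditive and $F(m)\ge\lfloor m/2\rfloor$. The Coasean ceiling therefore takes the form of bounded average product. If $F(m)=O(m)$, firms of some fixed size come arbitrarily close to the best average product at any size.

**3.3 Prices.** Price a copy $(i,z)$ at $v_iz^\theta$. The *surplus* of routine $a$ is
$$\psi_a(\theta,v):=\mathbb E\sum_{\text{outputs }(j,Y)}v_jY^\theta-\sum_{\text{inputs }(i,b)}v_ib^\theta .$$

> **Definition 1 (Arbitrage-free exponents).** The set $\Theta$ consists of all $\theta\in\mathbb R_+^d$ for which some strictly positive $v$ satisfies $\psi_a(\theta,v)\le0$ for every $a\in\mathcal A$. We write $\Theta_0:=\Theta\cup\{0\}$.

The set $\Theta$ is closed. It need not be convex or connected, as the seminar shows.

## 4 Returns to scale

**4.1 The threshold and the exponent.** At prices $z^\theta$, a firm's $m$ ideas are worth about $m^{\rho(\theta)}$, where
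$$\rho(\theta):=\max\{1,\ \theta_1/\alpha_1,\dots,\theta_d/\alpha_d\}.$$
A stock of $m^h$ copies of quality $m^x$ is worth about $m^{h+\theta\cdot x}$. If no routine adds value, $h$ therefore cannot exceed
$$u(x):=\inf_{\theta\in\Theta_0}\{\rho(\theta)-\theta\cdot x\}.$$
The term $\theta=0$ records that there are only $m$ workers. Research reaches quality $m^x$ for $x$ in $D:=\{x\in\mathbb R^d:\sum_j\alpha_jx_j^+<1\}$. Define
$$\gamma:=\sup_{x\in D}\{u(x)+\mathbf 1\cdot x\}.$$

> **Theorem 1 (Returns to scale of the best organization).** Suppose Assumption 1 holds.
>
> (i) **Coasean ceiling.** If $\mathbf 1\in\operatorname{conv}\{\theta\in\Theta_0:\theta\le\alpha\}$, then $\gamma=1$ and $F(m)=m^{1+o(1)}$. If this holds with $\theta<\alpha$ in every coordinate, then $F(m)=O(m)$.
>
> (ii) **Supercooperation.** If $\mathbf 1\notin\operatorname{conv}\{\theta\in\Theta_0:\theta\le\alpha\}$, then $\gamma>1$ and $F(m)\ge m^{\gamma-o(1)}$.
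>
> (iii) **Exact exponent.** If the supremum defining $\gamma$ is attained, then $F(m)=m^{\gamma+o(1)}$.
>
> (iv) **Simple organizations suffice.** For each $\eta>0$, output $m^{\gamma-\eta}$ is obtained, with probability tending to one, by a schedule that is drawn in advance and uses finitely many routines. The schedule requires only that each new copy be filed by form and grade of quality.

All proofs are in the appendix. Parts (i) and (ii) settle the threshold for every menu. When (iii) applies, part (iv) says that central intelligence adds nothing to the exponent: a fixed schedule keeps pace with a planner who reacts to everything.

The construction works as follows. Suppose the volume of activity falls with quality like $z^{-\theta}$. Each grade then receives copies from teams working at nearby grades and supplies copies to them. Its net inflow is proportional to the surplus of those teams *at the price $z^\theta$*. If $\theta$ admits arbitrage, some mix of routines makes the net inflow of every form positive.

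A large firm spans a great many grades. It can therefore change $\theta$ and the mix slowly as it moves from its many ordinary ideas to its few exceptional ones. Only the grades at the edge of this range need supplies from research.

> **Example 1 (Recombination).** Let $d=2$, with one form and the plain handoff. Add a routine that swaps second coordinates, turning qualities $(1,\frac12)$ and $(\frac12,1)$ into $(1,1)$ and $(\frac12,\frac12)$. Its surplus is $(1-2^{-\theta_1})(1-2^{-\theta_2})$, so $\Theta$ consists of the points $(t,0)$ and $(0,t)$ with $t\ge1/2$. The firm is supercooperative exactly when $1/\alpha_1+1/\alpha_2>1$.

In this example the firm gains by assembling know-how that research would almost never find. When it is supercooperative, the supremum is not attained, and Theorem 1 gives only a lower bound on the exponent.

**4.2 One domain.** For $d=1$, only the two exponents nearest to one matter:
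$$\theta_-:=\max(\Theta_0\cap[0,1]),\qquad\theta_+:=\inf(\Theta\cap[1,\infty)).$$

> **Proposition 1 (Closed form).** Let $d=1$.
>
> (i) If $\theta_+\le\alpha$, then $F(m)=m^{1+o(1)}$.
>
> (ii) If $\alpha<\theta_+<\infty$, then $F(m)=m^{\gamma+o(1)}$ with
> $$\gamma=1+\frac{1-\theta_-}{\theta_+-\theta_-}\left(\frac{\theta_+}{\alpha}-1\right).$$
>
> (iii) If $\theta_+=\infty$, then $\gamma=1+(1-\theta_-)/\alpha$. This is the exact exponent if no routine ever returns a copy better than its best input.

The seminar has $\theta_-=1/2$ and $\theta_+=2$, which gives $\gamma=10/9$. Perfect duplication makes $\Theta$ empty and, when no routine improves on its best input, gives $\gamma=1+1/\alpha$. The ceiling thus breaks well before communication becomes perfect.

## 5 Industry structure

From now on $d=1$, and $\Theta$ has a least element $\theta^*>1$. Proposition 1 becomes
$$\gamma=1+\Big(\underbrace{1/\alpha}_{\text{gain from the best idea}}-\underbrace{1/\theta^*}_{\text{loss from spreading it}}\Big)^+.$$

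**5.1 Span of control.** Consider a founder who holds one copy of quality one and does no research. Let $G(m)$ be her best expected output with $m$ units of labor.

> **Proposition 2 (Span of control).** We have $G(m)=m^{1-1/\theta^*+o(1)}$ and $G(m)=O(m^{1-1/\theta^*})$. For each $\eta>0$, with labor $o(m)$ and probability tending to one, the founder can obtain $m^{1-\eta}$ copies of quality at least $m^{-1/\theta^*-\eta}$.

This derives the decreasing returns of Lucas (1978) over all organizations. A firm tied to one idea has an exponent below one, while a firm that keeps searching can have an exponent above one.

**5.2 Zipf's law and concentration.** Let each firm be built on its founder's idea. With an idea of quality $z$, it produces $zG(m)$ in expectation. Output is the numeraire. Entry takes one unit of labor, which pays for the idea.

> **Theorem 2 (Market structure).**
>
> (i) **Competition.** If $\theta^*<\alpha$, a unique wage $w$ satisfies the free-entry condition $\mathbb E\max_m\{\zeta G(m)-wm\}=w$. At this wage, $\Pr(\text{firm size}>s)=s^{-\alpha/\theta^*+o(1)}$.
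>
> (ii) **Concentration.** If $\theta^*>\alpha$, expected profit is infinite at every wage. Let $N$ founders draw ideas, and divide $N$ units of labor among them to maximize expected output. For every $\varepsilon>0$, the share of that output due to the best $N^\varepsilon$ founders tends to one in probability.
>
> (iii) **Herfindahl index.** In (ii), suppose also that $G(m)/m^{1-1/\theta^*}$ has a positive limit. Then the expected Herfindahl index of employment tends to
> $$1-\alpha/\theta^*=\alpha(\gamma-1).$$

The condition in (iii) holds, for example, if the menu lets a manager split quality one into $t^{1/\theta^*}$ and $(1-t)^{1/\theta^*}$, for any rational $t\in(0,1)$, with one unit of labor. Then $G(m)=\lceil m/2\rceil^{1-1/\theta^*}$.

In IKL, large-market concentration jumps from zero to one at the threshold. When founders keep their own firms, part (iii) shows that it instead rises continuously, in proportion to the degree of increasing returns.

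The threshold is also visible in advance. The tail index of firm size falls toward one as it approaches. Axtell (2001) estimates an index of about $1.06$ for U.S. firms. Read through this model, that places $\theta^*$ about six percent below $\alpha$. This is an interpretation and not a test, since other mechanisms also produce Zipf's law (Gabaix, 1999; Geerolf, 2017).

## 6 The value of scarce humans

Let $\mathcal A_M\subset\mathcal A$ be the routines that AI can run alone, and suppose they satisfy Assumption 1. Call the others *human routines*. Let $F(m,H)$ be the best expected output of an organization of size $m$ that runs human routines at most $H$ times. Let $\theta_M$ be the least arbitrage-free exponent of $\mathcal A_M$, and suppose $1<\theta_M\le\theta^*$.

> **Assumption 2 (Regularity).** There are finitely many human routines, each with a bounded number and quality of outputs. There are arbitrage-free prices for $\mathcal A$, with exponents arbitrarily close to $\theta^*$, at which every human routine has negative surplus.

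The second part holds if no routine returns a copy better than its worst input and human routines return strictly worse ones. Section 2.3 is an example.

> **Theorem 3 (Humans and the exponent).** Under Assumption 2, for each $\sigma\in[0,1]$,
> $$\frac{\log F(m,\lfloor m^\sigma\rfloor)}{\log m}\ \longrightarrow\ 1+\left(\frac1\alpha-\frac{\sigma}{\theta^*}-\frac{1-\sigma}{\theta_M}\right)^+.$$

The firm places humans at the top, where copies are few and valuable, and leaves the lower layers to AI. If AI is supercooperative on its own, then for $H=\lfloor m^\sigma\rfloor$,
$$F(m,H)=m^{1+1/\alpha-1/\theta_M+o(1)}\,H^{1/\theta_M-1/\theta^*}.$$

The elasticity of output with respect to humans, measured between any two powers of $m$, thus tends to $1/\theta_M-1/\theta^*$. It does not shrink as humans become a vanishing share of the workforce. It vanishes only when adding human routines no longer raises the least arbitrage-free exponent. Supercooperation and the loss of human value are therefore separate thresholds: $\theta_M>\alpha$ and $\theta_M=\theta^*$.

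## 7 Connection to theory and measurement

**7.1 Competence and coordination.** Multiplying idea quality, output, or labor requirements by constants changes neither $\Theta$ nor $\alpha$. Such gains in competence leave $\gamma$ unchanged, as IKL assume. Two other features of their technology do not carry over. First, competence that thickens the upper tail of ideas lowers $\alpha$ and can break the ceiling by itself. Second, the exponent need not be continuous in workforce composition. In Section 2.3 it equals $1$ without humans and $7/6$ at every positive human share.

**7.2 A benchmark.** Whenever supercooperation holds, finitely many routines certify it. The test is especially simple with one form, if each routine has a single input of quality one and outputs no better than that input. The firm is then supercooperative exactly when some routine has
$$\mathbb E\sum_{\text{outputs}}Y^\alpha>1.$$
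Measuring this statistic requires the tail index of single-agent discoveries and the results of single briefings.

**7.3 Scope.** We determine exponents and not constants. The upper bounds hold whatever the firm observes, but the constructions require quality to be graded. Errors that persist across runs are outside the model, and incentives enter only through the menu. When the supremum defining $\gamma$ is not attained, we settle the threshold but leave the exact exponent open, apart from Proposition 1(iii).

## 8 Conclusion

Whether an organization can scale appears to be a question about every possible design of a very large firm. For scale-free technologies it reduces to a question about small teams: at which power-law prices does none of them add value? The answer determines when the Coasean ceiling breaks. In the leading case it also determines the tail of the firm size distribution and the value of humans in firms staffed almost entirely by AI.

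## Appendix A. Omitted proofs

Two lemmas come first, followed by the results in the order stated. The letters $c$ and $C$ denote positive constants that do not depend on $m$. "With high probability" means with probability tending to one.

### A.1 Prices bound output

Draw ideas $\zeta_1,\dots,\zeta_m$ in advance, and let the $t$-th research action reveal $\zeta_t$. Write $\boldsymbol\zeta$ for this list and $S_\theta:=\sum_{t\le m}\zeta_t^\theta$. Sums over $q$ run over the qualities of the copies used in production.

> **Lemma 1 (Accounting).**
>
> (i) The set $\Theta$ is closed.
>
> (ii) For each $\theta\in\Theta_0$ there is $C$ such that every organization of size $m$ satisfies $\mathbb E[\sum q^\theta\mid\boldsymbol\zeta]\le CS_\theta$.
>
> (iii) Let $\mathbf 1=\sum_k\omega_k\theta^k$ be a finite convex combination of points in $\mathbb R_+^d$, and put $\bar\rho:=\sum_k\omega_k\rho(\theta^k)$. Then $\mathbb E\prod_kS_{\theta^k}^{\omega_k}\le m^{\bar\rho+o(1)}$. If every $\theta^k<\alpha$, the expectation is $O(m)$.
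>
> (iv) If every $\theta^k\in\Theta_0$, the bounds in (iii) also hold for $F(m)$.

*Proof.* **Step 1: closedness.** Let $\theta^n\to\theta$ with $\theta^n\in\Theta$. Normalize the associated weights to lie in the simplex, and pass to a limit $v$. Fatou's lemma gives $\psi_a(\theta,v)\le0$ for every $a$. The handoffs give $v_i\ge2\kappa^{\mathbf 1\cdot\theta}v_j$ for all $i,j$, so $v$ is strictly positive.

**Step 2: value is a supermartingale.** Fix arbitrage-free prices $(\theta,v)$ and condition on $\boldsymbol\zeta$. Let $V$ be the total value of the copies in stock, the copies already used in production, and the ideas not yet revealed. Research and production leave $V$ unchanged. A run of $a$ at scale $\lambda$ changes it by at most $\lambda^\theta\psi_a(\theta,v)\le0$ in conditional expectation.

Thus $V$ is a nonnegative supermartingale over at most $m$ steps. It starts at a constant multiple of $S_\theta$ and ends at no less than $\min_iv_i\sum q^\theta$. For $\theta=0$, at most $m=S_0$ copies are used in production. This proves (ii).

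**Step 3: the value of ideas.** If every $\theta^k<\alpha$, Hölder's inequality bounds the expectation in (iii) by $\prod_k(\mathbb ES_{\theta^k})^{\omega_k}=O(m)$.

In general, put $\xi_t:=\zeta_t^\alpha$ and $M:=m(\log m)^d$. The variable $\xi_t$ has density $(\log s)^{d-1}s^{-2}/(d-1)!$ on $s\ge1$. By splitting $\log\zeta_t$ proportionally, write $\zeta_t=\zeta_t'R_t$ with
$$\zeta'_t,R_t\ge\mathbf 1,\qquad(\zeta_t')^\alpha=\xi_t\wedge M,\qquad R_t^\alpha=\max\{\xi_t/M,1\}.$$
Since $\theta\le\rho(\theta)\alpha$, we have $(\zeta_t')^\theta\le M^{\rho(\theta)-1}(\xi_t\wedge M)$. Also $R_t\le\prod_sR_s$. Therefore
$$\prod_kS_{\theta^k}^{\omega_k}\le M^{\bar\rho-1}\Big(\prod_tR_t^{\mathbf 1}\Big)\sum_t(\xi_t\wedge M).$$

With $p:=1/\min_j\alpha_j<1$, we have $R_t^{\mathbf 1}\le(R_t^\alpha)^p$ and
$$\mathbb E[(\xi_t/M)^p;\ \xi_t>M]=O\big((\log M)^{d-1}/M\big)=o(1/m).$$
Hence $\mathbb ER_t^{\mathbf 1}=1+o(1/m)$ and $\mathbb E[R_t^{\mathbf 1}(\xi_t\wedge M)]=O((\log m)^d)$. By independence across $t$, the expectation in (iii) is $O(M^{\bar\rho-1}m(\log m)^d)$.

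**Step 4: output.** Hölder's inequality gives $\sum q^{\mathbf 1}\le\prod_k(\sum q^{\theta^k})^{\omega_k}$. Its conditional version and (ii) give $\mathbb E[\sum q^{\mathbf 1}\mid\boldsymbol\zeta]\le C\prod_kS_{\theta^k}^{\omega_k}$. Now apply (iii). ∎

### A.2 Nothing else bounds output

Let $K\subset\mathbb R^d$ be a polytope, and let $f:K\to[0,1)$ be concave and piecewise linear. Call $f$ *available* if the following holds for some $\varepsilon>0$. Take any list of at most $(\log m)^{d+1}$ pairs $(i,x)\in I\times K$. With labor $o(m)$ and with high probability, uniformly over lists, the firm can obtain for each pair a separate stock of at least $m^{f(x)+\varepsilon}$ copies of form $i$ and quality at least $m^{x+\varepsilon\mathbf 1}$.

> **Lemma 2 (Cascade).** Let $f$ be available. Suppose $\bar x\in\operatorname{int}K$ and $\bar h\in(0,1)$ satisfy
> $$\bar h+\theta\cdot\bar x<\max_{x\in K}\{f(x)+\theta\cdot x\}\qquad\text{for every }\theta\in\Theta.\tag{1}$$
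> Then for each $\eta>0$, with labor $o(m)$ and with high probability, the firm can obtain $m^{\bar h-\eta}$ copies of quality at least $m^{\bar x-\eta\mathbf 1}$.

*Proof.* If $\bar h\le f(\bar x)$, availability suffices, so suppose $\bar h>f(\bar x)$. We choose a profile of activity whose slopes avoid $\Theta$ and match each slope with a profitable mix of routines. We then show that a random schedule never runs out of inputs.

**Step 1: the profile.** Define
$$P:=\{\theta\in\mathbb R^d:\ \bar h+\theta\cdot(\bar x-x)\ge f(x)\text{ for all }x\in K\}.$$
This set is convex. It is compact because $\bar x$ is interior, and it is disjoint from $\Theta$ by (1).

Let $g$ be the least concave function on $K$ with $g\ge f$ and $g(\bar x)\ge\bar h$. It is piecewise linear and continuous, with $0\le g<1$. Put $W:=\{x\in K:g(x)>f(x)\}$, which contains $\bar x$. For $x\in W$ we can write
$$(x,g(x))=t(\bar x,\bar h)+(1-t)(y,f(y))\qquad\text{with }t>0,\ y\in K.$$
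So $x$ is interior to $K$. Hence $W$ is open in $\mathbb R^d$, and $g=f$ on $\partial W$.

The same representation shows that every supporting plane of $g$ at $x\in W$ passes through $(\bar x,\bar h)$. Thus $P$ is nonempty, and on the closure of $W$ the function $g$ equals
$$g_0(x):=\bar h+\min_{\theta\in P}\theta\cdot(\bar x-x).$$

Let $h$ be a mollification of $g_0$. It has bounded second derivatives, and $-\nabla h\in P$ everywhere because $P$ is convex. Take the radius of mollification small enough that
$$\sup_Wh<1,\qquad h(\bar x)>\max\{0,\bar h-\eta\},\qquad h\le f+\varepsilon/2\ \text{ on }\partial W.$$

**Step 2: a profitable mix for each slope.** The *$n$-rounding* of a routine rounds its log input qualities up, and its log output qualities down, to the grid $2^{-n}\mathbb Z^d$. It discards outputs with log quality outside $[-n,n]^d$, and it discards all outputs if there are more than $n$. The firm can carry it out by running the original routine. For $\theta\ge0$ and $v\ge0$, its surplus converges to that of the original as $n\to\infty$, by monotone convergence.

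We also allow *downgrades*, which relabel a copy as if one coordinate of its quality were smaller by a factor $e$.

Take any $\theta\in P$ and any $v$ in the simplex over $I$. Some rounding or downgrade has positive surplus at $(\theta,v)$:

- If $\theta$ has a negative coordinate, downgrade that coordinate for a form with $v_i>0$.
- If $\theta\ge0$ and some $v_i=0$, round a handoff from $i$ to a form with positive weight.
- Otherwise, round a routine with positive surplus. One exists because $\theta\notin\Theta$.

These surpluses are continuous in $(\theta,v)$. By compactness, a finite set $\mathcal B$ of roundings and downgrades suffices for all $(\theta,v)$. Its members lie on a common grid $\delta\mathbb Z^d$.

For $b\in\mathcal B$, let $\mu_b(i,s)$ be the expected number of outputs, minus the number of inputs, with form $i$ and log quality $s$. The surplus of $b$ is $\sum_iv_i\sum_s\mu_b(i,s)e^{\theta\cdot s}$. For each $\theta\in P$, the minimax theorem gives a probability vector $y$ on $\mathcal B$ with
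$$\sum_by_b\sum_s\mu_b(i,s)e^{\theta\cdot s}>0\qquad\text{for every form }i.\tag{2}$$
The same $y$ works in a neighborhood of $\theta$. A partition of unity therefore gives a continuous map $y(\theta)$ on $P$ that satisfies (2). By compactness, the left side of (2) is then bounded away from zero.

**Step 3: planned flows.** Put $L:=\log m$. For a level $k\in\delta\mathbb Z^d$, put
$$N_k:=m^{h(k/L)},\qquad\theta_k:=-\nabla h(k/L).$$
Call $k$ *active* if $k/L\in W$. *Job* $(b,k)$ runs $b$ at scale $e^k$. At each active level we plan $y_b(\theta_k)N_k$ such jobs. Their total number is $T=\sum_{k\text{ active}}N_k$. Since $\sup_Wh<1$, we have $T=o(m)$.

*Bin* $(i,k)$ holds copies of form $i$ and quality at least $e^k$. Job $(b,k)$ draws from and delivers to bins at levels $k+s$, where $s$ ranges over a fixed finite set $\mathcal S$, which we take to contain $0$. Call a bin at level $k$ *interior* if $k-s$ is active for every $s\in\mathcal S$. Call it an *edge* bin if $k-s$ is active for some but not all $s\in\mathcal S$. There are $O(L^d)$ bins of these two kinds, and no other bin is used.

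Uniformly in $k$ and $s\in\mathcal S$,
$$N_{k-s}=N_ke^{\theta_k\cdot s}(1+o(1)),\qquad y(\theta_{k-s})=y(\theta_k)+o(1).$$
For large $m$, the planned net inflow to an interior bin $(i,k)$ is therefore
$$\sum_{b,s}\mu_b(i,s)\,y_b(\theta_{k-s})N_{k-s}=N_k\Big[\sum_by_b(\theta_k)\sum_s\mu_b(i,s)e^{\theta_k\cdot s}+o(1)\Big]\ge cN_k,$$
by (2). Its gross inflow and outflow are at most $CN_k$.

Match each bin to a point $x$ in the closure of $W$ within $O(1/L)$ of $k/L$, choosing $x\in\partial W$ for edge bins. Use availability to stock the bin with $m^{f(x)+\varepsilon}$ copies. Every bin then starts with at least $m^\varepsilon$ copies. The planned outflow from an edge bin is at most $Cm^{h(x)}\le Cm^{f(x)+\varepsilon/2}$.

**Step 4: the schedule.** Draw $\lceil T\rceil$ jobs independently, choosing $(b,k)$ with probability $y_b(\theta_k)N_k/T$. Run them in order, and stop if an input is missing. To bound the chance of stopping, consider the process that ignores shortages. The two processes agree until the first shortage.

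An edge bin is exhausted with probability $O(m^{-\varepsilon/2})$, by Markov's inequality.

For an interior bin $(i,k)$, the net changes $X$ caused by successive jobs are independent, identically distributed, and bounded by a constant. Step 3 gives $\mathbb EX\ge cN_k/T$ and $\mathbb EX^2\le CN_k/T$. For a small constant $t>0$,
$$\mathbb Ee^{-tX}\le1-t\,\mathbb EX+t^2\,\mathbb EX^2\le1-\frac{tcN_k}{2T}.\tag{3}$$
Thus $\exp(-t\times\text{cumulative change})$ is a supermartingale. By the maximal inequality, the bin ever loses $m^\varepsilon/2$ copies with probability at most $e^{-tm^\varepsilon/2}$. A union bound over the $O(L^d)$ bins shows that, with high probability, no shortage occurs.

Finally, take a level $k$ nearest to $L\bar x$. Its bins are interior for large $m$. By (3), such a bin gains at least $cN_k/4$ copies, except with probability $e^{-tcN_k/4}$. Here $N_k$ is of order $m^{h(\bar x)}$ and $e^k\ge e^{-\delta}m^{\bar x}$. This proves the lemma. ∎

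### A.3 Returns to scale

*Proof of Theorem 1.* We prove the lower bound, turn a maximizer into prices, and then locate the threshold. Throughout we use
$$\rho(\theta)-\theta\cdot x\ge\rho(\theta)\Big(1-\sum_j\alpha_jx_j^+\Big)\qquad(\theta\ge0).\tag{4}$$
In particular, $0<u\le1$ on $D$.

**Step 1: the lower bound.** Fix $x^*\in D$, a number $R>\max_j|x_j^*|$, and a small $\varepsilon>0$. Put
$$K:=\Big\{x\ge-R\mathbf 1:\sum_j\alpha_jx_j^+\le1-\varepsilon\Big\},\qquad f(x):=1-\varepsilon-\sum_j\alpha_jx_j^+.$$

We first show that $f$ is available. Give each listed pair $(i,x)$ its own $\lfloor m/(\log m)^{d+2}\rfloor$ research draws. A draw has quality at least $\kappa^{-1}m^{x+\varepsilon'\mathbf 1}$ with probability at least $c\,m^{-\sum_j\alpha_j(x_j^++\varepsilon')}$. For small $\varepsilon'>0$, the expected number of such draws exceeds $2m^{f(x)+\varepsilon'}$. By Chebyshev's inequality and a union bound, every pair gets at least half that number with high probability. One handoff puts each copy in form $i$.

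Evaluating at the origin and at the vertices on the positive axes gives $\max_K\{f(x)+\theta\cdot x\}\ge(1-\varepsilon)\rho(\theta)$. Set $(\bar x,\bar h):=(1-2\varepsilon)(x^*,u(x^*))$. Then $\bar x$ is interior to $K$, and $\bar h+\theta\cdot\bar x\le(1-2\varepsilon)\rho(\theta)$ for all $\theta\in\Theta$. So (1) holds.

Producing with the copies from Lemma 2 yields output at least $m^{\bar h+\mathbf 1\cdot\bar x-(d+1)\eta}$ with high probability. Let $\varepsilon,\eta\to0$ and take the supremum over $x^*$. This gives $F(m)\ge m^{\gamma-o(1)}$ for every menu. The organization just described proves (iv).

**Step 2: a maximizer gives prices.** Suppose the supremum is attained at $x^*\in D$. By (4) and $u\le1$, for $x$ near $x^*$ the infimum defining $u(x)$ can be restricted to a fixed compact subset of $\Theta_0$. Let $\mathcal T$ be the compact set of minimizers at $x^*$. By Danskin's theorem, the derivative of $u(x)+\mathbf 1\cdot x$ at $x^*$ in direction $y$ is $\min_{\theta\in\mathcal T}(\mathbf 1-\theta)\cdot y$.

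If $\mathbf 1\notin\operatorname{conv}\mathcal T$, a separating direction makes this derivative positive. That is impossible at a maximum on the open set $D$. Hence $\mathbf 1=\sum_k\omega_k\theta^k$ for finitely many $\theta^k\in\mathcal T$, and
$$\sum_k\omega_k\rho(\theta^k)=\sum_k\omega_k\big(u(x^*)+\theta^k\cdot x^*\big)=\gamma.$$
Lemma 1(iv) gives $F(m)\le m^{\gamma+o(1)}$. This proves (iii).

**Step 3: the threshold.** We have $u(0)=1$, so $\gamma\ge1$. Also, $\rho(\theta)=1$ exactly when $\theta\le\alpha$. Under the condition in (i), Lemma 1(iv) gives the stated upper bounds, and Step 1 then forces $\gamma=1$.

Conversely, if $\gamma=1$, the supremum is attained at $x^*=0$, where $\mathcal T=\{\theta\in\Theta_0:\theta\le\alpha\}$. Step 2 gives $\mathbf 1\in\operatorname{conv}\mathcal T$. Together with Step 1, this proves (ii). ∎

*Proof of Proposition 1.* In (i), one is a convex combination of $0$ and $\theta_+$, so Theorem 1(i) applies.

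In (ii), $\theta_-<1$, and every element of $\Theta_0$ is at most $\theta_-$ or at least $\theta_+$. Put
$$x^*:=\frac{\theta_+/\alpha-1}{\theta_+-\theta_-}\in(0,1/\alpha).$$
For $\theta\le\theta_-$, we have $\rho(\theta)-\theta x^*\ge1-\theta_-x^*$. For $\theta\ge\theta_+$, we have
$$\rho(\theta)-\theta x^*\ge\theta_+(1/\alpha-x^*)=1-\theta_-x^*.$$
Thus $u(x^*)+x^*=1+(1-\theta_-)x^*$, and both $\theta_-$ and $\theta_+$ attain the infimum at $x^*$. Averaging their two constraints, with weights that give mean one, shows that $x^*$ is a maximizer. Apply Theorem 1(iii).

In (iii), $u(x)=1-\theta_-x$ on $[0,1/\alpha)$, which gives the value of $\gamma$. If no routine improves on its best input, every quality is at most $Z:=\max_t\zeta_t$. Lemma 1(ii) and concavity give
$$\mathbb E\Big[\sum q\,\Big|\,\boldsymbol\zeta\Big]\le CZ^{1-\theta_-}S_{\theta_-}\le C(mZ)^{1-\theta_-}S_1^{\theta_-}.$$
Since $\mathbb EZ=O(m^{1/\alpha})$ and $\mathbb ES_1=O(m)$, Hölder's inequality gives $F(m)=O(m^\gamma)$. ∎

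### A.4 Industry structure

*Proof of Proposition 2.* The supermartingale in Lemma 1 gives $\mathbb E\sum q^{\theta^*}\le C$. There are at most $m$ terms, so Hölder's inequality gives $G(m)\le Cm^{1-1/\theta^*}$.

For the lower bound, put $c_0:=\log_2(1/\kappa)$ and $K:=[-c_0-2,-\varepsilon]$, with $\varepsilon\in(0,1)$. Let $f$ fall linearly from $1-\varepsilon$ at the left end of $K$ to $0$ at the right end. Then $x+c_0f(x)<0$ on $K$.

With labor $O(2^n)$, $n$ rounds of handoffs give $2^n$ copies of quality $2^{-c_0n}$ in any form. First make one copy for each listed pair, at a loss of $m^{o(1)}$. Then multiply each into $m^{f(x)+\varepsilon'}$ copies of quality $m^{-c_0(f(x)+\varepsilon')-o(1)}$. For small $\varepsilon'$, this shows that $f$ is available.

Take $(\bar x,\bar h):=(-1/\theta^*-\varepsilon,\,1-\varepsilon)$. Every $\theta\in\Theta$ is at least $\theta^*$, so
$$\bar h+\theta\bar x<-\varepsilon\theta=f(-\varepsilon)+\theta(-\varepsilon).$$
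Thus (1) holds. Lemma 2, with $\varepsilon$ small, gives the claim about copies. Producing with them gives the lower bound on $G$. The argument applies to any starting form. ∎

*Proof of Theorem 2.* Write $\theta=\theta^*$ and $\beta=1-1/\theta$.

**Step 1: profits and sizes.** Let $\pi(z,w):=\max_m\{zG(m)-wm\}$. Since $G(m)\le Cm^\beta$, we have $\pi\le Cz^\theta w^{1-\theta}$, and every maximizer is at most $(Cz/w)^\theta$.

Fix $w$. Choosing $m=\lfloor z^{\theta-\varepsilon}\rfloor$ and letting $\varepsilon\to0$ shows that $\pi=z^{\theta+o(1)}$ as $z\to\infty$. Every maximizer has $Czm^\beta\ge\pi$, and so equals $z^{\theta+o(1)}$. This gives the tail in (i) and the infinite expected profit in (ii).

If $\theta<\alpha$, then $\mathbb E\pi(\zeta,w)$ is finite, convex, and nonincreasing in $w>0$. It is at least $1-w$ and tends to zero as $w\to\infty$. It therefore equals $w$ exactly once.

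**Step 2: concentration.** Let $\theta>\alpha$ and $\varepsilon<1$, and put $t:=N^{(1-\varepsilon/2)/\alpha}$. With high probability, at most $N^\varepsilon$ ideas exceed $t$. By Hölder's inequality, the other founders produce at most
$$CN^\beta\Big(\sum_n(\zeta_n\wedge t)^\theta\Big)^{1/\theta}.$$
The inner sum has expectation $O(Nt^{\theta-\alpha})$. So this output is $O(N^{\gamma-\varepsilon'})$ in probability, where $\varepsilon'=(\varepsilon/2)(1/\alpha-1/\theta)>0$. Giving all labor to the best founder already yields $N^{\gamma-o(1)}$ with high probability. This proves (ii).

**Step 3: the Herfindahl index.** Let $A$ be the limit in (iii). For each $\eta>0$ there is $C_\eta$ with $|G(\lfloor t\rfloor)-At^\beta|\le\eta t^\beta+C_\eta$ for all $t\ge0$. Put $S:=\sum_n\zeta_n^\theta$ and $p_n:=\zeta_n^\theta/S$. Employment shares $s_n$ yield expected output
$$S^{1/\theta}N^\beta\Big[A\sum_np_n^{1/\theta}s_n^\beta+O(\eta)\Big]+O\Big(C_\eta\sum_n\zeta_n\Big).$$
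The last term is $O(N)$ in probability, which is negligible because $\gamma>1$. The sum in brackets is at most one, with equality at $s=p$. At the optimum it therefore tends to one in probability.

Let $B:=\{n:p_n>s_n\}$. Hölder's inequality bounds that sum by
$$p(B)^{1/\theta}s(B)^\beta+(1-p(B))^{1/\theta}(1-s(B))^\beta.$$
This continuous function equals one only when $p(B)=s(B)$. Hence $\sum_n|p_n-s_n|\to0$ in probability, and $\mathbb E\sum s_n^2-\mathbb E\sum p_n^2\to0$.

For independent $X_n$ with $\Pr(X_n>t)=t^{-a}$ and $0<a<1$, the expectation of $\sum X_n^2/(\sum X_n)^2$ tends to $1-a$ (Fuchs, Joffe, and Teugels, 2002). Take $X_n=\zeta_n^\theta$ and $a=\alpha/\theta$. ∎

### A.5 Scarce humans

*Proof of Theorem 3.* Put $H:=\lfloor m^\sigma\rfloor$.

**Step 1: the lower bound.** Research and production alone give output of order $m$. Alternatively, $\lfloor m/4\rfloor$ draws yield an idea of quality at least $m^{1/\alpha-\eta}$ with high probability.

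Suppose $\sigma>0$. Apply Proposition 2 to the full menu with labor $o(H)$. It turns this idea into $H^{1-\eta}$ copies of quality at least $m^{1/\alpha-\eta}H^{-1/\theta^*-\eta}$, using fewer than $H$ human runs. Let each copy head an AI-only division with labor $\lceil m/H\rceil$. These divisions use $o(m)$ labor in total.

By Proposition 2 for $\mathcal A_M$, as $\eta\to0$ the exponent of expected output approaches at least
$$\sigma+\frac1\alpha-\frac\sigma{\theta^*}+(1-\sigma)\Big(1-\frac1{\theta_M}\Big)=1+\frac1\alpha-\frac\sigma{\theta^*}-\frac{1-\sigma}{\theta_M}.$$
If $\sigma=0$, use a single division with labor $\lfloor m/2\rfloor$.

**Step 2: the upper bound.** Take prices as in Assumption 2, with exponent $b\ge\theta^*$. Let sums over $\lambda$ run over the scales of the human runs. Each such run lowers the value $V$ of Lemma 1 by at least $c\lambda^b$ in conditional expectation, and no other action raises it in conditional expectation. Hence $\mathbb E[\sum\lambda^b\mid\boldsymbol\zeta]\le CS_b$.

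Now use prices with exponent $\theta_M$ that are arbitrage-free for $\mathcal A_M$. Only human runs can add value in expectation, each by at most $C\lambda^{\theta_M}$. There are at most $H$ of them, so Hölder's and Jensen's inequalities give
$$\mathbb E\Big[\sum q^{\theta_M}\,\Big|\,\boldsymbol\zeta\Big]\le CS_{\theta_M}+CH^{1-\theta_M/b}S_b^{\theta_M/b}.$$
At most $m$ copies are used in production, so
$$F(m,H)\le Cm^{1-1/\theta_M}\Big(\mathbb ES_{\theta_M}^{1/\theta_M}+H^{1/\theta_M-1/b}\,\mathbb ES_b^{1/b}\Big).$$

For $\theta\ge1$, Lemma 1(iii) applied to the exponents $0$ and $\theta$ gives $\mathbb ES_\theta^{1/\theta}\le m^{\max\{1/\theta,1/\alpha\}+o(1)}$. Since $b\ge\theta_M$ and $\sigma\le1$, the exponent of $F(m,H)$ is therefore at most
$$\max\Big\{1,\ 1+\frac1\alpha-\frac\sigma b-\frac{1-\sigma}{\theta_M}\Big\}.$$
Let $b\to\theta^*$. ∎
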